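\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\p{\partial}
\def\e{\epsilon}
\def\l{\lambda}
\def\cp{\mathrm{cap}_k}
\def\Cp{\mathrm{Cap}_k}
\def\Sym{\mathrm{Sym}}

\begin{document}
\title[Hessian capacity of arbitrary compact sets]
{Brunn--Minkowski inequality for the Hessian capacity of arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $k$-Hessian capacity satisfies the Brunn--Minkowski inequality on all compact subsets of $\R^n$, with no convexity assumption. For $n/2\le k\le n-1$ the same inequality holds for the renormalized radius. The proof compares the level sets of solutions of the homogeneous $k$-Hessian equation by means of an inequality for parallel sums of indefinite matrices.
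\end{abstract}

\maketitle

\section{Introduction}

In \cite{CS}, Colesanti--Salani studied the $p$-capacity $C_p$ of convex bodies in $\R^n$, $1<p<n$, through the $p$-harmonic potential on the complement of the body. They showed that $C_p^{1/(n-p)}$ is concave under Minkowski addition. The recent preprints \cite{P1,P2} carry this over to the fully nonlinear exterior problem
\begin{equation}\label{ext}
\left\{
\begin{aligned}
&S_k(D^2u)=0\ \ {\rm in}\ \ \R^n\setminus K,\\
&u=-1\ \ {\rm on}\ \ K,\\
&u(x)\to0\ \ {\rm as}\ \ |x|\to\infty,
\end{aligned}\right.
\end{equation}
and to the associated Hessian capacity $\Cp$.

\begin{theorem}[\cite{P1}; see also \cite{P2}]\label{thm-convex}
Let $k<n/2$, let $K_0,K_1\subset\R^n$ be nonempty compact convex sets, and let $0<t<1$. Then
\begin{equation}\label{bm-cap}
\Cp\big((1-t)K_0+tK_1\big)^{\frac1{n-2k}}\ge(1-t)\Cp(K_0)^{\frac1{n-2k}}+t\,\Cp(K_1)^{\frac1{n-2k}}.
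\end{equation}
\end{theorem}

The Brunn--Minkowski inequality for volume holds for all compact sets, so one may ask whether convexity is needed in \eqref{bm-cap}. To our knowledge this question has been open for every $k\ge2$. We show that convexity is not needed.

We begin with some notation. Let $S_j(A)$ be the $j$-th elementary symmetric function of the eigenvalues of $A\in\Sym(n)$, with $S_0=1$. Let
\[\Gamma_k=\{A: S_1(A)>0,\dots,S_k(A)>0\}.\]
We use the same symbols for vectors of eigenvalues. The ball $B_R$ is centered at the origin.

\begin{definition}
An upper semicontinuous function $v\not\equiv-\infty$ is \textbf{$k$-convex} if $D^2\varphi\in\bar\Gamma_k$ at every point where a $C^2$ function $\varphi$ touches $v$ from above. A continuous function $u$ is a \textbf{supersolution} if $D^2\varphi\notin\Gamma_k$ at every point where a $C^2$ function $\varphi$ touches $u$ from below.
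\end{definition}

Let $\mu_k[v]$ be the Hessian measure of Trudinger--Wang \cite{TW2}. Following \cite{TW3,Lab}, for a compact set $K\subset B_R$ we put
\[\cp(K,B_R)=\sup\{\mu_k[v](K): v \text{ is $k$-convex in } B_R,\ 0\le v\le1\},\]
and $\Cp(K)=\lim_{R\to\infty}\cp(K,B_R)$.

\begin{remark}
When $k\ge n/2$, $\Cp$ vanishes identically and has to be replaced by a renormalized quantity, as is done for convex sets in \cite{P1}. The following definition covers all $1\le k\le n-1$ at once.
\end{remark}

Set $\gamma=2-\frac nk<1$, $c=\frac1k\binom{n-1}{k-1}|\mathbb S^{n-1}|$, and
\[\Phi(r)=r^\gamma/\gamma\ \ \text{if }\gamma\ne0,\qquad \Phi(r)=\log r\ \ \text{if }\gamma=0.\]
Define
\begin{equation}\label{def-E}
\delta_R(K)=\big(\cp(K,B_R)/c\big)^{-1/k},\qquad E_R(K)=\Phi(R)-\delta_R(K).
\end{equation}
In Section \ref{sec-inf} we check that, for nonempty $K$, there is a number $r_k(K)\ge0$ with
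\begin{equation}\label{def-r}
\Phi(r_k(K))=\lim_{R\to\infty}E_R(K),
\end{equation}
where $\Phi(0):=\Phi(0+)$. We call $r_k(K)$ the \textbf{$k$-Hessian radius} of $K$. A ball of radius $r$ has $r_k=r$. For $k<n/2$ we have $\Cp(K)=c|\gamma|^kr_k(K)^{n-2k}$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $1\le k\le n-1$, and let $K_0,K_1\subset\R^n$ be arbitrary nonempty compact sets. Then for $0<t<1$,
\begin{equation}\label{bm}
r_k\big((1-t)K_0+tK_1\big)\ge(1-t)r_k(K_0)+t\,r_k(K_1).
\end{equation}
In particular, when $k<n/2$, inequality \eqref{bm-cap} holds for all nonempty compact sets.
\end{theorem}

Taking one of the sets to be a ball, we get

\begin{corollary}\label{cor}
For every nonempty compact set $K$ and every $s>0$, we have $r_k(K+\bar B_s)\ge r_k(K)+s$.
\end{corollary}

Homothetic convex sets give equality in \eqref{bm}. We do not classify the equality cases for general compact sets. Theorem \ref{thm-main} is derived from a pointwise statement in which no set is assumed convex.

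\begin{theorem}\label{thm-level}
Let $1\le k\le n-1$ and $0<t<1$. For $i=0,1$, let $\Omega_i$ be a bounded open set and $K_i\subset\Omega_i$ a nonempty compact set. Let $u_i\in C(\bar\Omega_i)$ be a nonnegative supersolution in $\Omega_i\setminus K_i$, with $u_i=0$ on $K_i$ and $u_i=1$ on $\p\Omega_i$. Let $w$ be continuous and $k$-convex in a neighborhood of $(1-t)\bar\Omega_0+t\bar\Omega_1$. Assume that $w\le1$ on this set and $w\le0$ on $(1-t)K_0+tK_1$. Then
\[w\big((1-t)x_0+tx_1\big)\le\max\{u_0(x_0),u_1(x_1)\}\quad\text{for all }x_0\in\bar\Omega_0,\ x_1\in\bar\Omega_1.\]
\end{theorem}

For the Newtonian capacity of convex bodies, the Brunn--Minkowski inequality is due to Borell \cite{Bor}, and its equality case to Caffarelli--Jerison--Lieb \cite{CJL}. The quasilinear theory was developed in \cite{CS,AGHLV}. Akman recently extended the inequality for the $p$-capacity to arbitrary compact sets (see the account in \cite{P1}). Thus the case $k=1$, $n\ge3$ of Theorem \ref{thm-main} is known, and our contribution concerns $k\ge2$. Theorem \ref{thm-main} does not follow from Theorem \ref{thm-convex} by taking convex hulls, because this can increase the left side of \eqref{bm-cap}. Our proof does not use Theorem \ref{thm-convex}.

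The paper is arranged as follows. In Section \ref{sec-app} we replace \eqref{ext} by a problem on a large ball and record the standard properties of its solution.

Section \ref{sec-alg} contains the new ingredient. When level sets are convex, Minkowski addition is linear in their support functions, and one can work with inverses of positive matrices. Without convexity the second fundamental forms are indefinite, and their inverses give no usable concavity. We instead express the relevant quotients of elementary symmetric functions as minima, over a fixed linear space, of sums of values of the quadratic form of the matrix. The formula is valid on the whole G{\aa}rding cone, so minimizers belonging to two different matrices can be added.

In Section \ref{sec-level} we use this to prove Theorem \ref{thm-level}. In Section \ref{sec-inf} we show that the solutions are almost radial far from $K$ and establish the properties of $r_k$. Theorem \ref{thm-main} is proved in Section \ref{sec-bm}.

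\section{The approximate problem}\label{sec-app}

\subsection{Hessian measures and barriers}
We use the following facts from \cite{TW1,TW2}.
\begin{itemize}
\item[(H1)] $k$-convex functions are subharmonic. The class is preserved by sums, positive multiples, finite maxima and mollification. The upper semicontinuous regularization of the supremum of a family bounded above is $k$-convex. A uniformly bounded sequence has a subsequence converging in $L^1_{\rm loc}$ to a $k$-convex function.
\item[(H2)] $\mu_k[v]$ is a Radon measure that depends locally on $v$. It is homogeneous of degree $k$, equals $S_k(D^2v)\,dx$ for smooth $v$, and is weakly continuous under $L^1_{\rm loc}$ convergence.
\item[(H3)] If $v=v'$ outside a compact subset of $B_R$, then $\mu_k[v](B_R)=\mu_k[v'](B_R)$. If $v,v'\in C(\bar B_R)$ are $k$-convex, $v\le v'$ in $B_R$ and $v=v'$ on $\p B_R$, then $\mu_k[v'](B_R)\le\mu_k[v](B_R)$.
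\item[(H4)] If $v$ is $k$-convex and continuous on a closed ball, there is a continuous $k$-convex function $v'\ge v$ with the same boundary values and $\mu_k[v']=0$.
\end{itemize}
We also use the usual gluing rule, which is immediate from the definition. Suppose that $v$ is $k$-convex in $B_R$, that $v'$ is $k$-convex in an open set $G\subset B_R$, and that $\limsup v'\le v$ on $\p G\cap B_R$. Then the function equal to $\max\{v,v'\}$ in $G$ and to $v$ elsewhere is $k$-convex.

The Hessian of $\Phi(|x|)$ has eigenvalues $|x|^{-n/k}(1-\frac nk,1,\dots,1)$, so it lies on $\p\Gamma_k$. Hence a $k$-convex function obeys the comparison principle against $a\Phi(|x-z|)+a'$, $a>0$, on bounded domains away from $z$. (Add $\e|x|^2$ to the $k$-convex function and look at an interior maximum of the difference.) For $0<L<R$ put
\[a(L)=\Phi(R)-\Phi(L),\qquad W_L(x)=\min\Big\{1,\frac{\Phi(R)-\Phi(|x|)}{a(L)}\Big\}.\]
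For $s>0$ the function $1-sW_L$ is $k$-convex. The divergence form of $S_k$ on radial functions gives
\begin{equation}\label{radial-mass}
\mu_k[1-sW_L](B_R)=c\,\big(s/a(L)\big)^k.
\end{equation}

\subsection{The extremal function}
We call a compact set \emph{regular} if it has the form $K'+\bar B_\e$, with $K'$ compact and nonempty and $\e>0$. Let $K\subset\bar B_\rho$ be regular and let $R>\rho$. A \emph{competitor} is a $k$-convex function $v$ in $B_R$ with $v\le1$ in $B_R$ and $v\le0$ on $K$. Let $u=u_{K,R}$ be the supremum of all competitors. The next two lemmas are standard (compare \cite{Lab,Wal}); we give the short proofs.

\begin{lemma}\label{lem-ext}(\textbf{Solvability})
The function $u$ is continuous on $\bar B_R$, with $0\le u\le1$, $u=0$ on $K$ and $u=1$ on $\p B_R$. It extends to a continuous $k$-convex function on $\R^n$. In $B_R\setminus K$ it is a supersolution and $\mu_k[u]=0$. Moreover,
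\begin{equation}\label{cap-mass}
\mu_k[u](B_R)=\cp(K,B_R)=c\,\delta_R(K)^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
The function $1-W_\rho$ is a competitor. For $z\in K'$, comparison on $B_R\setminus\bar B_\e(z)$ shows that every competitor satisfies
\[v(x)\le\frac{\Phi(|x-z|)-\Phi(\e)}{\Phi(R-\rho+\e)-\Phi(\e)}.\]
Therefore $1-W_\rho\le u\le\min\{1,C\,{\rm dist}(\cdot,K)\}$. By (H1), $u$ is itself a competitor.

Let $C_1\ge C$ be a Lipschitz constant for $W_\rho$, and let $|h|$ be small. The function $u(\cdot+h)-C_1|h|$ is nonpositive on $K$, and it is at most $1-C_1|h|\le u$ on $\p B_{R-|h|}$. Gluing it to $u$ produces a competitor. Hence $u(x+h)\le u(x)+C_1|h|$ in $B_{R-|h|}$, and $u$ is continuous on $\bar B_R$. Extending $u$ by $1-W_\rho$ outside $B_R$ preserves $k$-convexity, by the gluing rule.

Suppose that $\varphi$ touches $u$ from below at $x\in B_R\setminus K$ and $D^2\varphi(x)\in\Gamma_k$. For small $\eta>0$ and $0<\eta'\ll\eta$, glue $\varphi+\eta'-\eta|\cdot-x|^2$ to $u$ in a small ball around $x$. The result is at most $1$ by the maximum principle, so it is a competitor exceeding $u$ at $x$. This is impossible, so $u$ is a supersolution. In the same way, gluing the function from (H4) on small balls shows that $\mu_k[u]=0$ off $K$.

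It follows that $\mu_k[u](B_R)=\mu_k[u](K)\le\cp(K,B_R)$. Conversely, let $0\le v\le1$ be $k$-convex and put $g=\max\{u,(1-2\eta)v+\eta\}$ with $0<\eta<1/2$. Then $g=u$ near $\p B_R$, and $g=(1-2\eta)v+\eta$ near $K$. By (H3),
\[(1-2\eta)^k\mu_k[v](K)\le\mu_k[g](B_R)=\mu_k[u](B_R).\]
Letting $\eta\to0$ gives \eqref{cap-mass}.
\end{proof}

For $K=\bar B_\rho$ we have $u=1-W_\rho$, and so $E_R(\bar B_\rho)=\Phi(\rho)$.

\begin{lemma}\label{lem-outer}(\textbf{Approximation from outside})
For every nonempty compact set $K\subset B_R$, we have $\cp(K+\bar B_\e,B_R)\to\cp(K,B_R)$ as $\e\to0$.
\end{lemma}

\begin{proof}
The left side decreases to some $\ell\ge\cp(K,B_R)$. Along a sequence $\e\to0$, the extremal functions of $K+\bar B_\e$ converge in $L^1_{\rm loc}$ to a $k$-convex function $v$ with $0\le v\le1$. Weak continuity gives $\mu_k[v](K+\bar B_\eta)\ge\ell$ for each small $\eta>0$. Hence $\cp(K,B_R)\ge\mu_k[v](K)\ge\ell$.
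\end{proof}

\section{Construction of the quadratic form}\label{sec-alg}

In this section $A[\xi]=\xi^TA\xi$, and $(\l|I)$ denotes the vector $\l$ with the entries indexed by $I$ removed. We set $q_j=S_j/S_{j-1}$ on $\Gamma_{j-1}$, where $\Gamma_0$ is the whole space. Note that $q_j$ may be negative. We use the standard properties of the cones $\Gamma_j$ (see \cite{CNS}):
\begin{itemize}
\item $\Gamma_j$ is a connected component of $\{S_j>0\}$;
\item it is preserved by adding a nonnegative matrix;
\item the restriction to a hyperplane of a matrix in $\Gamma_j$ lies in $\Gamma_{j-1}$.
\end{itemize}

Our goal is the following proposition.

\begin{proposition}\label{prop-key}
Let $1\le k\le n-1$, let $e\in\R^n$ be a unit vector, and let $a_0,a_1>0$. Suppose that $M\in\Gamma_k$ and $M_0,M_1\in\Sym(n)$ satisfy
\begin{equation}\label{key-hyp}
M[\xi_0+\xi_1]\le M_0[\xi_0]+M_1[\xi_1]\quad\text{whenever}\quad \frac{\xi_0\cdot e}{a_0}=\frac{\xi_1\cdot e}{a_1}.
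\end{equation}
Then $M_0\in\Gamma_k$ or $M_1\in\Gamma_k$.
\end{proposition}

The starting point is the series--parallel recursion for $q_j$ of Anderson--Morley--Trapp \cite{AMT}. Br\"and\'en \cite{Bra} used this recursion to describe $\Gamma_j$ by an electrical network, and Lemma \ref{lem-net} is a form of his description. Kummer \cite{Kum} passed from vectors to symmetric matrices using representations spanned by minors. Subsection \ref{sub-ext} is in the same spirit. There we need to represent a matrix-valued quotient, and to do so by a sum of terms of the form $A[\xi]$.

\subsection{The diagonal case}
For $0\le l\le j-1$ put $c^j_l=l!\,(j-1-l)!/j!$. Then
\begin{equation}\label{c-id}
jc^j_0=1,\qquad jc^j_l=l\,c^{j-1}_{l-1}\ \ (l\ge1),\qquad c^{j+1}_l+c^{j+1}_{l+1}=c^j_l.
\end{equation}
Let $\l\in\R^m$. Let $x$ be a real function on the subsets of $\{1,\dots,m\}$ with $x(I)=0$ for $|I|\ge j$. Define
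\[N_j(\l;x)=\sum_{|I|\le j-1}\ \sum_{a\notin I}c^j_{|I|}\,\l_a\big(x(I\cup a)-x(I)\big)^2.\]

\begin{lemma}\label{lem-net}(\textbf{Scalar formula})
If $j\ge1$ and $\l\in\Gamma_{j-1}$, then $N_j(\l;x)\ge q_j(\l)\,x(\emptyset)^2$. Equality holds for all multiples of
\begin{equation}\label{minimizer}
x(I)=\frac{S_{j-1-|I|}(\l|I)}{S_{j-1}(\l)}\prod_{a\in I}\l_a.
\end{equation}
\end{lemma}

\begin{proof}
For $j=1$, both sides equal $S_1(\l)x(\emptyset)^2$. Let $j\ge2$, and put $x_i(I)=x(I\cup i)$ for $i\notin I$. By \eqref{c-id},
\[jN_j(\l;x)=\sum_i\Big\{\l_i\big(x(i)-x(\emptyset)\big)^2+N_{j-1}\big((\l|i);x_i\big)\Big\}.\]
Since $(\l|i)\in\Gamma_{j-2}$, induction bounds the $i$-th summand from below by
\[\l_i\big(x(i)-x(\emptyset)\big)^2+q_{j-1}(\l|i)\,x(i)^2.\]
This is a quadratic polynomial in $x(i)$ with leading coefficient
\begin{equation}\label{lead}
\l_i+q_{j-1}(\l|i)=\frac{S_{j-1}(\l)}{S_{j-2}(\l|i)}>0.
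\end{equation}
Its minimum is $x(\emptyset)^2\l_iS_{j-1}(\l|i)/S_{j-1}(\l)$. The minimum is attained at $x(i)=x(\emptyset)\l_iS_{j-2}(\l|i)/S_{j-1}(\l)$. Summing over $i$ and using $\sum_i\l_iS_{j-1}(\l|i)=jS_j(\l)$ gives the inequality.

For the function \eqref{minimizer}, each $x(i)$ has the optimal value. Also, $x_i$ is $x(i)$ times the function \eqref{minimizer} associated with $(\l|i)$ and $j-1$. So equality holds at every step.
\end{proof}

We also need a classical identity on the Boolean lattice. Call a multilinear polynomial $f=\sum_{|P|=d}y_P\prod_{a\in P}t_a$ \emph{harmonic} if $\sum_a\p f/\p t_a=0$, and put $\|f\|^2=\sum_Py_P^2$. Let $\mathbf 1_J$ be the indicator vector of $J$. Clearly $f(\mathbf 1_J)=0$ when $|J|<d$.

\begin{lemma}\label{lem-harm}
Let $f$ be harmonic of degree $d$ in $N\ge2d$ variables. Then for every $s\ge0$,
\[\sum_{|J|=d+s}f(\mathbf 1_J)^2=\binom{N-2d}{s}\|f\|^2.\]
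\end{lemma}

\begin{proof}
For functions on subsets, let $(\mathcal Ug)(J)=\sum_{a\in J}g(J\setminus a)$. On functions supported on sets of size $l$, we have $\mathcal U^*\mathcal U-\mathcal U\mathcal U^*=N-2l$. Harmonicity means that $\mathcal U^*y=0$. By induction,
\[\mathcal U^*\mathcal U^sy=s(N-2d-s+1)\,\mathcal U^{s-1}y.\]
Hence $\|\mathcal U^sy\|^2=(s!)^2\binom{N-2d}s\|y\|^2$. Finally, $f(\mathbf 1_J)=(\mathcal U^sy)(J)/s!$ when $|J|=d+s$.
\end{proof}

\subsection{The matrix case}\label{sub-ext}
Let $j\ge1$, and let $A\in\Gamma_j\subset\Sym(m)$ have eigenvalues $\l$. Let $Q_j(A)$ be the symmetric matrix with the same eigenvectors as $A$ and with eigenvalues $q_j(\l|i)$. In terms of the Newton tensors, $Q_j(A)=T_j(A)T_{j-1}(A)^{-1}$.

Let $\mathcal G$ be the exterior algebra on generators $\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_m$, with the monomials as an orthonormal basis. Write $\mathcal G^{l,l'}$ for the part of degree $l$ in $\alpha$ and degree $l'$ in $\beta$. The group $O(m)$ acts isometrically on $\mathcal G$ by rotating the $\alpha$'s and the $\beta$'s simultaneously. With $\p/\p\alpha_a$ denoting the left derivative, set
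\[\mathcal B=\sum_a\beta_a\frac{\p}{\p\alpha_a},\qquad \mathcal D_aY=\frac{\p Y}{\p\alpha_a}-\beta_aY.\]
Consider the $O(m)$-invariant linear space
\[\mathcal Y=\Big\{Y\in\bigoplus_{l=0}^{j-1}\mathcal G^{l,l+1}:\ \mathcal BY=0\Big\}.\]
The component of $Y$ in $\mathcal G^{0,1}$ has the form $\sum_az_a\beta_a$; we write $z(Y)=z\in\R^m$. Let $(\mathcal D_aY)_l$ be the component of $\mathcal D_aY$ in $\mathcal G^{l,l+2}$, and define
\[\mathcal E(A;Y)=\sum_{l=0}^{j-1}c^j_l\sum_{a,b}A_{ab}\big\langle(\mathcal D_aY)_l,(\mathcal D_bY)_l\big\rangle.\]
Expanding in monomials, we find linear maps $\xi_\nu:\mathcal Y\to\R^m$, independent of $A$, such that
\begin{equation}\label{sum-form}
\mathcal E(A;Y)=\sum_\nu A[\xi_\nu(Y)].
\end{equation}

\begin{lemma}\label{lem-matrix}(\textbf{Matrix formula})
For $A\in\Gamma_j$ and $z\in\R^m$,
\[Q_j(A)[z]=\min\{\mathcal E(A;Y):\ Y\in\mathcal Y,\ z(Y)=z\}.\]
\end{lemma}

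\begin{proof}
The operators $\mathcal D_a$ transform as a vector under $O(m)$. So the statement is invariant, and we may assume that $A={\rm diag}(\l)$.

\textbf{Step 1.} We split $\mathcal E$ into blocks. Put $\omega_I=\prod_{a\in I}\alpha_a\beta_a$. For $P\subset U\subset\{1,\dots,m\}$, let $\pi_{U,P}$ be the product over $a\in U$, in increasing order, of $\alpha_a$ if $a\in P$ and of $\beta_a$ if $a\notin P$. Every $Y\in\mathcal Y$ has a unique expansion
\[Y=\sum y_{U,P}(I)\,\omega_I\pi_{U,P},\qquad I\cap U=\emptyset,\quad |U|=2p+1,\quad|P|=p,\]
where $y_{U,P}(I)=0$ if $|I|+p\ge j$. The operator $\mathcal D_a$ acts as follows.
\begin{itemize}
\item If $a\notin I\cup U$, it sends $\omega_I\pi_{U,P}$ to $-\beta_a\omega_I\pi_{U,P}$, and it sends $\omega_{I\cup a}\pi_{U,P}$ to $\beta_a\omega_I\pi_{U,P}$.
\item If $a\in P$, it sends $\omega_I\pi_{U,P}$ to $\pm(\omega_I+\omega_{I\cup a})\pi_{U\setminus a,P\setminus a}$.
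\item If $a\in U\setminus P$, it sends $\omega_I\pi_{U,P}$ to $0$.
\end{itemize}
For fixed $a$, the monomials produced by different triples $(U,P,I)$ with $a\notin I$ are distinct. Therefore $\mathcal E(A;Y)=\sum_U\mathcal E_U$, where
\begin{equation}\label{block}
\begin{aligned}
\mathcal E_U=\sum_{P,I}\Big\{&c^j_l\sum_{a\notin I\cup U}\l_a\big(y_{U,P}(I\cup a)-y_{U,P}(I)\big)^2\\
&+(c^j_{l-1}+c^j_l)\sum_{a\in P}\l_a\,y_{U,P}(I)^2\Big\}.
\end{aligned}
\end{equation}
Here $l=|I|+p\le j-1$, and the second line is absent when $p=0$.

\textbf{Step 2.} Suppose that $p=0$ and $U=\{i\}$. Then $\mathcal E_U=N_j\big((\l|i);y_{U,\emptyset}\big)$ and $y_{U,\emptyset}(\emptyset)=z_i$. By Lemma \ref{lem-net},
\[\mathcal E_U\ge q_j(\l|i)\,z_i^2,\]
and equality holds for a suitable choice of $y_{U,\emptyset}$.

\textbf{Step 3.} Suppose that $p\ge1$. We claim that $\mathcal E_U\ge0$. The operator $\mathcal B$ is an even derivation that annihilates $\alpha_a\beta_a$, so
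\[\mathcal B(\omega_I\pi_{U,P})=\sum_{a\in P}\omega_I\pi_{U,P\setminus a}.\]
Thus $\mathcal BY=0$ says that each polynomial
\[f_I=\sum_Py_{U,P}(I)\prod_{a\in P}t_a\]
is harmonic of degree $p$ in the $2p+1$ variables $t_a$, $a\in U$. Define
\[x(I\cup J)=f_I(\mathbf 1_J)\qquad\text{for }I\cap U=\emptyset,\ J\subset U.\]
By Lemma \ref{lem-harm}, $x(I\cup J)$ vanishes unless $|J|\in\{p,p+1\}$. Hence $x(\emptyset)=0$, and $x$ vanishes on all sets with at least $j+1$ elements. We now compute $N_{j+1}(\l;x)$, keeping the notation $l=|I|+p$.

Fix $I$ and $a\notin I\cup U$. The polynomial $f_{I\cup a}-f_I$ is harmonic of degree $p$ in $2p+1$ variables. By Lemma \ref{lem-harm} and \eqref{c-id}, summing over $J$ gives the contribution
\[\l_a\,(c^{j+1}_l+c^{j+1}_{l+1})\,\|f_{I\cup a}-f_I\|^2=\l_a\,c^j_l\,\|f_{I\cup a}-f_I\|^2.\]

Now fix $I$ and $a\in U$. For $J\subset U\setminus a$ we have
\[x(I\cup J\cup a)-x(I\cup J)=\frac{\p f_I}{\p t_a}(\mathbf 1_J).\]
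The polynomial $\p f_I/\p t_a$ is harmonic of degree $p-1$ in $2p$ variables. So summing over $J$ gives the contribution
\[\l_a\,(c^{j+1}_{l-1}+2c^{j+1}_l+c^{j+1}_{l+1})\Big\|\frac{\p f_I}{\p t_a}\Big\|^2
=\l_a\,(c^j_{l-1}+c^j_l)\sum_{P\ni a}y_{U,P}(I)^2.\]

Comparing with \eqref{block}, we find $\mathcal E_U=N_{j+1}(\l;x)$. Since $\l\in\Gamma_j$ and $x(\emptyset)=0$, Lemma \ref{lem-net} gives $\mathcal E_U\ge0$.

Steps 2 and 3 show that $\mathcal E(A;Y)\ge Q_j(A)[z]$. For equality, choose the blocks with $p=0$ as in Step 2 and set all other blocks equal to zero. This $Y$ satisfies $\mathcal BY=0$.
\end{proof}

\subsection{Parallel sums}

\begin{lemma}\label{lem-par}(\textbf{Parallel sum inequalities})
Let $A,A_0,A_1\in\Sym(m)$ satisfy
\begin{equation}\label{par}
A[\xi_0+\xi_1]\le A_0[\xi_0]+A_1[\xi_1]\quad\text{for all }\xi_0,\xi_1\in\R^m.
\end{equation}
\begin{itemize}
\item[(i)] If $j\ge1$ and $A\in\Gamma_j$, then $A_0,A_1\in\Gamma_j$, and for all $z_0,z_1\in\R^m$,
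\[Q_j(A)[z_0+z_1]\le Q_j(A_0)[z_0]+Q_j(A_1)[z_1].\]
\item[(ii)] If $j\ge1$ and $A\in\Gamma_{j-1}$, then for all $a_0,a_1\in\R$,
\[(a_0+a_1)^2q_j(A)\le a_0^2\,q_j(A_0)+a_1^2\,q_j(A_1).\]
\end{itemize}
\end{lemma}

\begin{proof}
Setting one of the $\xi_i$ equal to zero gives $A_0,A_1\ge A$. So $A_0$ and $A_1$ lie in every cone that contains $A$.

For (i), let $Y^i$ be a minimizer in Lemma \ref{lem-matrix} for $(A_i,z_i)$. Then $Y^0+Y^1\in\mathcal Y$ and $z(Y^0+Y^1)=z_0+z_1$. By Lemma \ref{lem-matrix}, \eqref{sum-form} and \eqref{par},
\[Q_j(A)[z_0+z_1]\le\mathcal E(A;Y^0+Y^1)\le\mathcal E(A_0;Y^0)+\mathcal E(A_1;Y^1).\]
This proves (i).

For (ii), choose $\Lambda>0$ so large that the block diagonal matrix $A\oplus\Lambda\in\Sym(m+1)$ lies in $\Gamma_j$. The matrices $A\oplus\Lambda$, $A_0\oplus2\Lambda$, $A_1\oplus2\Lambda$ satisfy \eqref{par}. Apply (i) with $z_i=a_ie_{m+1}$, and note that $Q_j(A\oplus\Lambda)[e_{m+1}]=q_j(A)$.
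\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
We may assume that $e=e_n$. If $k=1$, apply \eqref{key-hyp} with $\xi_i=a_ie_l$ and sum over $l=1,\dots,n$. This gives
\[0<(a_0+a_1)^2S_1(M)\le a_0^2S_1(M_0)+a_1^2S_1(M_1),\]
and we are done.

Now let $k\ge2$. Let $A,A_0,A_1$ be the restrictions of $M,M_0,M_1$ to $e^\perp$. They satisfy \eqref{par}. Since $A\in\Gamma_{k-1}$, all three lie in $\Gamma_{k-1}$. In an eigenbasis of $A$, with $b_i=M_{in}$, we have
\[S_k(M)=M_{nn}S_{k-1}(A)+S_k(A)-\sum_{i<n}b_i^2S_{k-2}(\l|i).\]
By \eqref{lead} with $j=k$, the matrix $A+Q_{k-1}(A)$ is positive definite, with eigenvalues $S_{k-1}(\l)/S_{k-2}(\l|i)$. Hence
\begin{equation}\label{psi}
\frac{S_k(M)}{S_{k-1}(A)}=q_k(A)+\min_{z\perp e}\big\{M[z+e]+Q_{k-1}(A)[z]\big\}.
\end{equation}
The same formula holds for $M_0$ and $M_1$. Let $z_0,z_1$ be the corresponding minimizers, and test \eqref{psi} with
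\[z=\frac{a_0z_0+a_1z_1}{a_0+a_1}.\]
Use \eqref{key-hyp} with $\xi_i=a_i(z_i+e)$, together with both parts of Lemma \ref{lem-par}. We obtain
\[0<(a_0+a_1)^2\frac{S_k(M)}{S_{k-1}(A)}\le a_0^2\frac{S_k(M_0)}{S_{k-1}(A_0)}+a_1^2\frac{S_k(M_1)}{S_{k-1}(A_1)}.\]
So $S_k(M_i)>0$ for some $i$. For $s\ge0$ and $1\le l\le k$ we have
\[S_l(M_i+s\,e\otimes e)=S_l(M_i)+sS_{l-1}(A_i).\]
Thus the ray $M_i+s\,e\otimes e$ stays in $\{S_k>0\}$ and lies in $\Gamma_k$ for large $s$. It follows that $M_i\in\Gamma_k$.
\end{proof}

\section{Comparison of the level sets}\label{sec-level}

In this section we prove Theorem \ref{thm-level}. Replacing the maximum by a mean with a large exponent is a familiar device in the theory of quasiconcave envelopes; see \cite{BLS} and the references there. For a pair $y_0,y_1$ of points or vectors, write $y_t=(1-t)y_0+ty_1$.

\begin{proof}[Proof of Theorem \ref{thm-level}]
Suppose that the conclusion fails. Mollify $w$, add a small multiple of $|x|^2$, and subtract a small constant. We may then assume that $w$ is smooth with $D^2w\in\Gamma_k$, that it still satisfies the hypotheses, and that
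\[\Theta(y_0,y_1)=w(y_t)-\max\{u_0(y_0),u_1(y_1)\}\]
has a positive maximum on $\bar\Omega_0\times\bar\Omega_1$.

\textbf{Step 1.} We show that every maximum point $(x_0,x_1)$ of $\Theta$ lies in the open set
\[G=(\Omega_0\setminus K_0)\times(\Omega_1\setminus K_1).\]
Since $u_i(x_i)<w(x_t)\le1$, we have $x_i\in\Omega_i$. Suppose that $x_1\in K_1$. Then $x_0\notin K_0$, because $w(x_t)>0$. Since $u_1(x_1)=0\le u_0$, the function
\[y\mapsto w\big((1-t)y+tx_1\big)-u_0(y)\]
has a maximum at $x_0$. But $(1-t)^2D^2w(x_t)\in\Gamma_k$, which contradicts the supersolution property of $u_0$. The case $x_0\in K_0$ is symmetric.

\textbf{Step 2.} As $\tau\to\infty$, the functions
\[w(y_t)-\frac1\tau\log\big((1-t)e^{\tau u_0(y_0)}+te^{\tau u_1(y_1)}\big)\]
converge uniformly to $\Theta$. By Step 1, we can fix $\tau$ so large that the maximum $\theta$ of this function is attained at a point $(x_0,x_1)\in G$. Put $F=e^{\tau(w-\theta)}$ and $f_i=e^{\tau u_i}$. Then
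\[F(y_t)\le(1-t)f_0(y_0)+tf_1(y_1),\]
with equality at $(x_0,x_1)$. From now on $F$ and $w$ are evaluated at $x_t$, and $f_i$ at $x_i$. In particular, $F=(1-t)f_0+tf_1$.

Let $N=D^2F$. We apply the theorem on sums \cite[Theorem 3.2]{CIL}. For each $\kappa>0$, it provides matrices $X_i$ such that $(DF,X_i)$ belongs to the closed second order subjet of $f_i$ at $x_i$, and
\begin{equation}\label{sums}
N[\xi_t]-\kappa|N\xi_t|^2\le(1-t)X_0[\xi_0]+tX_1[\xi_1]\quad\text{for all }\xi_0,\xi_1\in\R^n.
\end{equation}
The error term depends only on $\xi_t$ for the following reason. The Hessian of $F(y_t)$ in $(y_0,y_1)$ is $\mathcal L^TN\mathcal L$, where $\mathcal L(\xi_0,\xi_1)=\xi_t$. Its square is $((1-t)^2+t^2)\mathcal L^TN^2\mathcal L$.

Put $p=Dw$ and $p_i=Fp/f_i$. Then $N=\tau F(D^2w+\tau p\otimes p)$. Define $M_i$ by
\[X_i=\tau f_i(M_i+\tau p_i\otimes p_i).\]
By the chain rule, $(p_i,M_i)$ belongs to the closed subjet of $u_i$ at $x_i$. Since $\Gamma_k$ is open and $u_i$ is a supersolution near $x_i$, we have
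\begin{equation}\label{not-in}
M_0\notin\Gamma_k,\qquad M_1\notin\Gamma_k.
\end{equation}

\textbf{Step 3.} Choose a unit vector $e$ with $p=|p|e$; if $p=0$, any unit vector will do. Restrict \eqref{sums} to vectors with $\xi_i\cdot e=sf_i$, $i=0,1$, for a common $s\in\R$. For such vectors,
\[p_0\cdot\xi_0=p_1\cdot\xi_1=p\cdot\xi_t=sF|p|.\]
Since $F=(1-t)f_0+tf_1$, the rank one terms in \eqref{sums} cancel. What remains is
\[M[\xi_t]\le(1-t)f_0M_0[\xi_0]+tf_1M_1[\xi_1],\qquad M:=FD^2w-\frac\kappa\tau N^2.\]
For small $\kappa$ we have $M\in\Gamma_k$. In the variables $(1-t)\xi_0$ and $t\xi_1$, this is \eqref{key-hyp} for the matrices
\[M,\qquad \frac{f_0}{1-t}M_0,\qquad\frac{f_1}tM_1,\]
with $a_0=(1-t)f_0$ and $a_1=tf_1$. Proposition \ref{prop-key} now contradicts \eqref{not-in}.
\end{proof}

\section{Asymptotic behavior at $\infty$}\label{sec-inf}

Let $K\subset\bar B_\rho$ be regular, and let $u=u_{K,R}$. For $\rho\le L<R$ put
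\[\overline m(L)=\max_{|x|=L}u,\qquad\underline m(L)=\min_{|x|=L}u.\]
Both numbers are less than $1$, by the strong maximum principle for subharmonic functions. Recall that $a(L)=\Phi(R)-\Phi(L)$. The first part of the next proof is Alexandrov's reflection argument, in the form used in \cite{AC}.

\begin{lemma}\label{lem-rad}(\textbf{Radial bounds})
For $\rho\le L<R-2\rho$,
\[\frac{a(L+2\rho)}{\delta_R(K)}\le1-\overline m(L)\le\frac{a(L)}{\delta_R(K)}.\]
\end{lemma}

\begin{proof}
Let $|x|=L$ and $|y|=L+2\rho$. The hyperplane bisecting the segment from $x$ to $y$ is at distance
\[\frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}2=\rho\]
from the origin. So the open cap $G$ of $B_R$ that it cuts off, which contains $y$, does not meet $K$. The reflection $\sigma$ in this hyperplane maps $G$ into $B_R$. Gluing $u\circ\sigma$ on $G$ to $u$ produces a competitor. Therefore $u(x)=u(\sigma y)\le u(y)$, and so
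\begin{equation}\label{refl}
\overline m(L)\le\underline m(L+2\rho).
\end{equation}

Now let $\rho\le L<R$. The maximum principle in $B_L$ and comparison in $B_R\setminus\bar B_L$ give
\[u\le1-(1-\overline m(L))W_L.\]
On the annulus $B_R\setminus\bar B_L$, the function $1-(1-\underline m(L))W_L$ can be glued to $u$, and the result is a competitor. Hence
\[\max\{u,\underline m(L)\}\ge1-(1-\underline m(L))W_L\quad\text{in }B_R.\]
The left side equals $u$ near $\p B_R$. By (H3), \eqref{radial-mass} and \eqref{cap-mass}, these two inequalities yield
\[1-\overline m(L)\le\frac{a(L)}{\delta_R(K)}\le1-\underline m(L).\]
Applying the second inequality at $L+2\rho$ and using \eqref{refl} finishes the proof.
\end{proof}

\begin{lemma}\label{lem-radius}(\textbf{Properties of the radius})
For every nonempty compact set $K$, the limit $E(K)=\lim_{R\to\infty}E_R(K)$ exists, and \eqref{def-r} defines a number $r_k(K)\in[0,\infty)$. The function $r_k$ is monotone under inclusion, translation invariant, and homogeneous of degree one. Moreover, $r_k(K+\bar B_\e)\to r_k(K)$ as $\e\to0$.
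\end{lemma}

\begin{proof}
First let $K\subset\bar B_\rho$ be regular, and let $\rho<R<R'-2\rho$. Let $u'=u_{K,R'}$ and $m'=\max_{\bar B_R}u'$. We have $m'>0$, because $\mu_k[u'](K)>0$. Testing $\cp(K,B_R)$ with $u'/m'$ gives $\delta_R(K)\le m'\delta_{R'}(K)$. By Lemma \ref{lem-rad} on the ball $B_{R'}$,
\[m'\delta_{R'}(K)\le\delta_{R'}(K)-\Phi(R')+\Phi(R+2\rho).\]
Combining the two inequalities, we get
\begin{equation}\label{almost}
E_{R'}(K)\le E_R(K)+\Phi(R+2\rho)-\Phi(R).
\end{equation}
By Lemma \ref{lem-outer}, \eqref{almost} holds for every nonempty compact set $K\subset B_\rho$, with the value $-\infty$ allowed.

Since $\gamma<1$, we have $\Phi(R+s)-\Phi(R)\to0$ as $R\to\infty$ for each fixed $s$. Hence \eqref{almost} shows that $E(K)$ exists in $[-\infty,\Phi(\rho)]$, and that
\[E(K)\le E_R(K)+\Phi(R+2\rho)-\Phi(R).\]
Apply this to $K+\bar B_\e$. Let $\e\to0$ using Lemma \ref{lem-outer}, and then let $R\to\infty$. Since $E$ is monotone under inclusion, we obtain $E(K+\bar B_\e)\to E(K)$.

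Relative capacity decreases when the ambient ball is enlarged. So for $h\in\R^n$ and large $R$,
\[\delta_{R-|h|}(K)\le\delta_R(K+h)\le\delta_{R+|h|}(K).\]
This gives $E(K+h)=E(K)$. In particular,
\[E(K)\ge E(\{0\})=\lim_{\e\to0}E(\bar B_\e)=\Phi(0+),\]
so $r_k(K)$ is well defined. Finally, scaling gives $\delta_{sR}(sK)=s^\gamma\delta_R(K)$ for $s>0$. This implies $r_k(sK)=s\,r_k(K)$, both when $\gamma\ne0$ and when $\gamma=0$.
\end{proof}

If $k<n/2$, then $\Phi(R)\to0$. In this case \eqref{def-E} and \eqref{def-r} give
\[\Cp(K)=c\,(-E(K))^{-k}=c|\gamma|^kr_k(K)^{n-2k},\]
as stated in the introduction.

\section{The Brunn--Minkowski inequality}\label{sec-bm}

Write $K_t=(1-t)K_0+tK_1$. We first prove a weak form of \eqref{bm}.

\begin{proposition}\label{prop-min}
If $K_0$ and $K_1$ are regular, then $r_k(K_t)\ge\min\{r_k(K_0),r_k(K_1)\}$.
\end{proposition}

\begin{proof}
The set $K_t$ is regular as well. Choose $\rho$ such that all three sets lie in $\bar B_\rho$, and let $\rho\le L<R-2\rho$. By Lemma \ref{lem-ext}, Theorem \ref{thm-level} applies with
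\[\Omega_0=\Omega_1=B_R,\qquad u_i=u_{K_i,R},\qquad w=u_{K_t,R}.\]
Taking $x_0=x_1$, we get $w\le\max\{u_0,u_1\}$ on $\p B_L$. Put $\delta=\max_{i=0,1}\delta_R(K_i)$. Then Lemma \ref{lem-rad} gives
\[\frac{a(L)}{\delta_R(K_t)}\ge1-\max_{\p B_L}w\ge\frac{a(L+2\rho)}\delta.\]
Equivalently,
\begin{equation}\label{last}
E_R(K_t)\ge\min_{i=0,1}E_R(K_i)-\delta\,\frac{\Phi(L+2\rho)-\Phi(L)}{\Phi(R)-\Phi(L+2\rho)}.
\end{equation}
Let $E_*=\min_iE(K_i)$. This number is finite, because regular sets contain balls. As $R\to\infty$ we have $\delta=\Phi(R)-E_*+o(1)$. So the last term in \eqref{last} converges to
\[\Phi(L+2\rho)-\Phi(L)\ \ \text{if }\gamma\ge0,\qquad
|E_*|\Big(\Big(\frac{L+2\rho}L\Big)^{|\gamma|}-1\Big)\ \ \text{if }\gamma<0.\]
Both expressions tend to zero as $L\to\infty$. Hence $E(K_t)\ge E_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Suppose first that $K_0$ and $K_1$ are regular, so that $r_i=r_k(K_i)>0$. Put $s=(1-t)r_0+tr_1$ and $t'=tr_1/s$. Then
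\[K_t=s\Big((1-t')\frac{K_0}{r_0}+t'\,\frac{K_1}{r_1}\Big).\]
The sets $K_0/r_0$ and $K_1/r_1$ are regular and have radius $1$. Proposition \ref{prop-min} and homogeneity give $r_k(K_t)\ge s$.

For arbitrary nonempty compact sets, apply this to $K_0+\bar B_\e$ and $K_1+\bar B_\e$. Their Minkowski combination is $K_t+\bar B_\e$, so
\[r_k(K_t+\bar B_\e)\ge(1-t)r_k(K_0)+t\,r_k(K_1).\]
Letting $\e\to0$ and using Lemma \ref{lem-radius} proves \eqref{bm}. When $k<n/2$, \eqref{bm} is the same as \eqref{bm-cap}.
\end{proof}

Corollary \ref{cor} is the case $K_0=2K$, $K_1=\bar B_{2s}$, $t=1/2$.

\end{document}
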